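# Stochastic Optimization with Hidden Constraints and Discontinuities in Polynomially Many Evaluations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze a trust-region method with random models for minimizing an arbitrary Borel function $f:\mathbb R^n\to\mathbb R\cup\{+\infty\}$ that is bounded from below. The function may be discontinuous. Its feasible set may be nonconvex and is revealed only by failed evaluations. Each evaluation may be arbitrarily wrong with any fixed probability below $1/2$. Starting from one small ball on which $f$ is bounded, the method finds an approximate Clarke–Rockafellar stationary point with a number of evaluations polynomial in the dimension and the inverse tolerances. To our knowledge, only asymptotic results were available for such problems. For a smooth objective and any number of smooth hidden constraints, an $\epsilon$-Fritz John point costs $\tilde O(\min\{n\epsilon^{-4},n^3\epsilon^{-2}\})$ evaluations. Under unbiased noise it costs $\tilde O(n^5\epsilon^{-6})$ samples. Without the initial ball, exponentially many evaluations are necessary.

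## 1 Introduction

Derivative-free optimization (DFO) deals with objectives computed by simulations or experiments. Such objectives are noisy, they may jump, and at some inputs they cannot be computed at all. The last phenomenon is called a *hidden constraint* [22]: one learns that a point is infeasible, but not why or by how much. We cover these difficulties by studying

$$\min_{x\in\mathbb R^n} f(x),\qquad f:\mathbb R^n\to\mathbb R\cup\{+\infty\},$$

where $f(x)=+\infty$ means that $x$ is infeasible, and $f$ is observed through random estimates.

Chen, Menickelly and Scheinberg [7] proved that their trust-region method STORM converges on smooth functions even if its models and estimates are arbitrarily wrong with a small fixed probability. At the end of their Section 5 they single out hidden constraints as a kind of failure outside their theory. They doubt that any local method can be proved to converge in that setting without more information about where the failures occur.

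Two bodies of theory come close to this problem. Direct search tolerates hidden constraints and discontinuities, but its guarantees there rest on sampling a dense set of directions, and a fixed cone of directions can have measure $e^{-\Omega(n)}$. Methods for nonsmooth nonconvex optimization have polynomial complexity, but they require Lipschitz functions and quantitative access to the constraints.

Our aim is to obtain polynomial complexity in the generality of direct search. We assume only that

- $f$ is Borel, bounded from below, and bounded from above on one known ball;
- each estimate is accurate with probability at least $\beta>1/2$, conditionally on the past.

In particular, an accurate estimate at an infeasible point reports the failure.

We call a point $(\delta,\epsilon,\theta)$-stationary if no cone of directions of width $\theta$ decreases $f$ at rate $\epsilon$ throughout its $\delta$-neighborhood (Definition 2.1). Let $\Delta$ bound the initial gap in function value. Our main result, Theorem 4.9, finds such a point with high probability using

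$$\tilde O\left(\min\Big\{\frac n{\theta^2},\,n^3\Big\}\Big(1+\frac{\Delta}{\delta\epsilon}\Big)\frac1{(2\beta-1)^2}\right)$$

evaluations, when each is exact with probability $\beta$. The $n^3$ bound also allows inexact estimates. In particular,

- no Lipschitz constant, curvature bound or number of constraints appears;
- the radius of the initial ball enters only through logarithms, and so does $\theta$ in the $n^3$ bound;
- for constant $\theta$ and $\beta$, the bound is optimal up to logarithms in high dimension.

As in [7], the guarantee concerns first-order stationarity. The results are theoretical: the logarithmic factors are large, and we do not prove that the factors $\theta^{-2}$ and $n^3$ are optimal.

### 1.1 Comparison with related work

**Stochastic trust regions.** Iteration and sample complexity bounds for smooth unconstrained problems appear in [3, 16, 17]. We take from [7] the idea of estimates that are accurate with a fixed probability and otherwise arbitrary. Fully linear models need not exist in our setting, so we model the indicator of the epigraph instead.

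**Direct search.** Audet and Dennis [1] prove asymptotic stationarity along hypertangent directions under hidden constraints. Vicente and Custódio [26] treat discontinuous functions using Rockafellar's derivatives [25], and [11] treats noisy constrained problems. See [12] for a survey. Definition 2.1 is a quantitative form of the stationarity used in this literature.

**Goldstein-type methods.** Our outer loop follows Goldstein [14]. Improving a direction by means of gradients on a rejected step is due to Zhang et al. [28]; see also [9, 10], and [18] for bisection along the step. For unconstrained $G$-Lipschitz functions, Kornowski and Shamir [20] need $O(nG^2\Delta/(\delta\epsilon^3))$ function values. Grimmer and Jia [15] allow Lipschitz constraints whose values and subgradients are available. We obtain the type of optimality condition in [15], at the rate of [20] up to logarithms, from yes-or-no information on the constraints.

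**Membership oracles.** Convex optimization with a membership oracle and an interior ball has polynomial complexity; see [24]. Estimating the normal of a smooth boundary by averaging membership answers is used in [6]. We assume neither convexity nor a smooth boundary.

**Star-convex and bandit optimization.** Lee and Valiant [23] minimize star-convex functions by differentiating Gaussian averages with respect to location and width. Gaussian updates with quadratic surrogates are used for convex bandits in [13, 21], following the kernel method of [5]. Our second procedure draws on these ideas. What makes them applicable is that the success of a direction, averaged over logarithmically distributed step lengths, is monotone along rays toward a descent direction.

Section 2 presents the method and Section 3 its models and estimates. Section 4 contains the analysis. Section 5 treats specific problem classes, noise models and lower bounds.

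**Notations.** The norm $\|\cdot\|$ is Euclidean, $B(x,\delta)$ is an open ball, and $\Phi$ is the standard normal distribution function. We identify a Gaussian law with its density. Constants in $O(\cdot)$ are absolute, and $\tilde O(\cdot)$ hides powers of the logarithm $\ell$ defined in (2). Complexity means the number of evaluations.

## 2 Trust Region Method

Fix a trust-region radius $\delta>0$, a slope $\epsilon>0$, a width $\theta\in(0,1/4]$ and a failure probability $\xi\in(0,1)$.

**Definition 2.1.** Let $f(x)<\infty$. A unit vector $v$ is a *$(\delta,\epsilon,\theta)$-descent direction* at $x$ if

$$f(y)\le c\quad\Longrightarrow\quad f(y+tw)\le c-\epsilon t \tag{1}$$

whenever $|c-f(x)|<\epsilon\delta$, $w\in B(v,\theta)$, $t\ge0$ and $y,\,y+tw\in B(x,\delta)$. The point $x$ is *$(\delta,\epsilon,\theta)$-stationary* if $f(x)<\infty$ and there is no such direction.

Every local minimizer is stationary. As with Clarke stationarity, the condition says more when $f$ has more structure. Section 5 shows that it yields the usual approximate optimality conditions for smooth, Lipschitz and constrained problems.

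**Assumption 2.2.** The function $f$ is Borel. We know $\bar x\in\mathbb R^n$, $r_0\in(0,\delta]$, $c_0\in\mathbb R$ and $\Delta>0$ such that $f\le c_0$ on $B(\bar x,r_0)$ and $f\ge c_0-\Delta$ everywhere.

With a sufficiently large absolute constant $\ell_0$, set

$$M=\Big\lfloor\frac{16\Delta}{\epsilon\delta}\Big\rfloor+1,\qquad \ell=\Big\lceil \ell_0+\log\frac{nM\delta}{\theta\xi r_0}\Big\rceil,\qquad \rho=\frac\delta4,\qquad\sigma=e^{-3\ell},\qquad r=e^{-\ell^2}. \tag{2}$$

The method aims to keep $f(x_k)$ below the level $c_k=c_0-k\epsilon\delta/16$. Iteration $k$ works with the rescaled function

$$\phi_k(a)=\frac{f(x_k+\rho a)-c_k}{\epsilon\rho},$$

for which the trust region is $B(0,4)$.

All access to $f$ is through one operation. The call $\mathrm{Test}(a,c)$ takes $\lceil\ell^2/(2\beta-1)^2\rceil$ estimates of $f(x_k+\rho a)$. It returns $1$ if more than half are at most $c_k+\epsilon\rho c$, and $0$ otherwise. A step $a$ is *accepted* if a call to $\mathrm{Test}(a,-3/8)$ returns $1$.

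**Algorithm 1 (Trust-region method).**

1. **(Initialization)** Set $x_0=\bar x+\rho\sigma z$ with $z\sim N(0,I)$, and $k=0$.
2. **(Zero step)** If $a=0$ is accepted, go to Step 4.
3. **(Step calculation)** Call Algorithm 2 or Algorithm 3. If it returns no step, stop and output $x_k$. Otherwise let $a$ be the accepted step that it returns.
4. **(Update)** Set $x_{k+1}=x_k+\rho a$ and increase $k$ by one. If $k=M$, output $x_k$. Otherwise go to Step 2.

## 3 Probabilistic Models and Estimates

By *the past* we mean everything generated so far, including the point about to be evaluated. Every random draw made by the algorithms is independent of the past.

**Definition 3.1.** The estimates are *$\beta$-probabilistically $\epsilon_F$-accurate* if each evaluation at a point $y$ returns $F\in\mathbb R\cup\{+\infty\}$ with

$$\mathbb P\big(f(y)-\epsilon_F\le F\le f(y)+\epsilon_F\mid\text{past}\big)\ge\beta.$$

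Let $\beta>1/2$ and $\nu=\epsilon_F/(\epsilon\rho)$. A test is *sound* if more than half of its estimates are accurate. By the Azuma–Hoeffding inequality, its conditional probability of being unsound is at most $e^{-\ell^2/2}$. A sound $\mathrm{Test}(a,c)$ returns $1$ if $\phi_k(a)\le c-\nu$, and $0$ if $\phi_k(a)>c+\nu$. We will always have $\nu\le1/8$. Thus, for a sound test,

$$a\text{ accepted}\ \Rightarrow\ f(x_k+\rho a)\le c_{k+1},\qquad a\text{ rejected}\ \Rightarrow\ \phi_k(a)>-\tfrac12. \tag{3}$$

The first step calculation uses linear models. A rejected step gives a segment that leaves the epigraph of $\phi_k$. Random bisection locates the exit, and linear models of the indicator of the epigraph are used to correct the direction.

**Algorithm 2 (Linear models).** Set $d=0$, $s=r^2$, $J=\ell^3$ and $N=n\ell^2$. Perform the following pass $\lceil\ell^2/\theta^2\rceil$ times, then return no step.

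1. **(Trial step)** Draw $a\sim N(d,\sigma^2I)$. If it is accepted, return it.
2. **(Model construction)** Set $y(t)=(ta,\frac18-\frac34t)\in\mathbb R^{n+1}$ and $[t_1,t_2]=[0,1]$. For rounds $j=1,\dots,J$:
   - Draw $t$ uniformly from $[t_1,t_2]$, and draw $z_1,\dots,z_N\sim N(0,I_{n+1})$.
   - Set $b_i=\mathrm{Test}(y(t)+sz_i)$ and $\hat p=\frac1N\sum_i b_i$. Let $g_j$ consist of the first $n$ coordinates of $\frac1N\sum_i b_iz_i$.
   - If $\hat p\ge0.7$, set $t_1=t$. If $\hat p\le0.3$, set $t_2=t$.
3. **(Direction update)** With $g=\frac1J\sum_jg_j$, replace $d$ by the projection of $d+\frac\theta{50}g$ onto the closed unit ball.

The second step calculation keeps a Gaussian distribution of directions. Its covariance adapts to narrow cones by means of quadratic models. For $z,u\in\mathbb R^n$ define

$$q(z,u)=\big[\lambda^{-1}-\lambda(\|z\|^2-n-1)\big]z^\top u+(z^\top u)^2-\|u\|^2-\|z\|^2+n,\qquad\lambda=\frac1{\sqrt n\,\ell^2}. \tag{4}$$

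**Algorithm 3 (Quadratic models).** Set $\alpha=1/(n^2\ell^9)$, $\Lambda=2\ell^2$ and $\mu=N(0,I/n)$. Perform the following pass $n^3\ell^{14}$ times, then return no step. Write $\mu=N(d,\Sigma)$.

1. **(Trial step)** Unless $\lambda^2\Sigma\succeq\sigma^2I$, return no step. Draw $a'\sim N(d,\lambda^2\Sigma)$. If it is accepted, return it.
2. **(Sampling)** Draw $z\sim N(0,I)$, $\tau$ uniform on $[-\Lambda,0]$, and $\eta$ uniform on $[0,\frac14]$. Put $a(z)=d+\lambda\Sigma^{1/2}z$. If $\|z\|\le\sqrt n\ell$, set $b=\mathrm{Test}(e^\tau a(z),\eta-\frac34e^\tau)$. Otherwise set $b=0$.
3. **(Model construction)** Set $m(w)=b\,q(z,u(w))$, where $u(w)=\Sigma^{-1/2}(w-d)$.
4. **(Distribution update)** Replace $\mu$ by the probability density
$$\mu^+(w)\ \propto\ \mu(w)\exp\big(\alpha m(w)-\kappa\|w\|^2\big),$$
where $\kappa\ge0$ is the smallest number for which $\int\|w\|^2\mu^+(w)\,dw\le2$.

Lemma 4.6 shows that $\mu^+$ is again a nondegenerate Gaussian.

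## 4 Convergence Analysis

We call a quantity *negligible* if it is at most $e^{-c\ell^2}$ for an absolute constant $c>0$. By (2), a negligible quantity stays negligible when multiplied by a fixed polynomial in $n,M,1/\theta,\ell$, and it is smaller than $\xi$. These statements, and the numerical inequalities below, hold once $\ell_0$ is large enough. Only finitely many such requirements occur.

For a standard Gaussian vector in $\mathbb R^n$ or $\mathbb R^{n+1}$, Markov's inequality applied to $e^{\|z\|^2/4}$ gives the negligible bound

$$\mathbb P(\|z\|>\sqrt n\ell)\le2^ne^{-n\ell^2/4}. \tag{5}$$

We use Ville's inequality, which says that $\mathbb P(\sup_jX_j\ge t)\le1/t$ for a nonnegative supermartingale with $X_0=1$. We also use the Gaussian isoperimetric inequality.

**Theorem 4.1** (see [4]). *If $z$ is standard Gaussian, $A$ is Borel and $t>0$, then*
$$\mathbb P\big(z\in A+B(0,t)\big)\ge\Phi\big(\Phi^{-1}(\mathbb P(z\in A))+t\big).$$

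The first difficulty is that an iterate might land in a sharp corner of a level set, where almost all nearby samples carry no information. The next lemma rules this out wherever a descent direction exists.

Say that a Borel set $A\subset\mathbb R^n$ is *monotone at $y$* if there is a unit vector $v$ such that

$$y'\in A,\quad w\in B(v,\theta),\quad t\ge0,\quad y',\,y'+tw\in B(y,\rho)\quad\Longrightarrow\quad y'+tw\in A.$$

Call $y$ *fragile for $A$* if $A$ is monotone at $y$ and $B(y,\rho r)$ meets both $A$ and its complement.

The pairs $(y,v)$ for which the implication fails form an open set. By compactness of the unit sphere, the points at which $A$ is monotone form a closed set, and so the fragile points form a Borel set. The same argument, applied to pairs $(x,f(x))$, shows that the stationary points form a Borel set.

**Lemma 4.2.** *Let $A$ be Borel and let $Y$ be Gaussian with covariance at least $\rho^2\sigma^2I$. The probability that $Y$ is fragile for $A$ is negligible, uniformly in $A$ and in the law of $Y$.*

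*Proof.* Rescale so that $\rho=1$. Write $Y=\bar y+\sigma z$, with $z$ standard Gaussian and independent of $\bar y$, and condition on $\bar y$. By (5), the event $Y\notin B(\bar y,1/4)$ has negligible probability.

Let $R$ be the set of fragile points in $B(\bar y,1/4)$, and suppose that it is nonempty. Choose $y_0\in R$ and a direction $v$ for which $A$ is monotone at $y_0$. All points used below lie in $B(y_0,1)$.

Let $y\in R$ and $r/\theta\le t\le1/4$. Choose $y'\in A$ and $y''\notin A$ in $B(y,r)$. The identities

$$y+tv=y'+t\Big(v+\frac{y-y'}t\Big),\qquad y''=(y-tv)+t\Big(v+\frac{y''-y}t\Big)$$

show that $y+tv\in A$ and $y-tv\notin A$. Consequently, two points of $R$ on a line parallel to $v$ are less than $2r/\theta$ apart. Otherwise their midpoint would lie both in $A$ and outside it. Integrating along these lines gives

$$\mathbb P(Y\in R)\le\frac{2r}{\theta\sigma\sqrt{2\pi}}\le e^{4\ell-\ell^2}.\qquad\blacksquare$$

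In Lemmas 4.3–4.8 we condition on the past at the start of a step calculation, write $\phi=\phi_k$, and assume

$$x_k\text{ has a descent direction }v,\qquad\phi(0)>-\tfrac12,\qquad\phi\le0\text{ on }B(0,r). \tag{H}$$

We will show that either step calculation then returns a step, except with negligible probability. It is convenient to make the descent property global first. Put

$$\bar v=(v,-\tfrac34),\qquad C=\{ty:t>0,\ y\in B(\bar v,\theta)\},\qquad W=B(0,4)\times(-3,3).$$

**Lemma 4.3.** *There is a Borel set $S\subset\mathbb R^{n+1}$ such that $S+C\subset S$ and, for $(a,c)\in W$, we have $(a,c)\in S$ if and only if $\phi(a)\le c$.*

*Proof.* Let $S_0=\{(a,c)\in W:\phi(a)\le c\}$ and $S=S_0\cup(S_0+C)$. Since $C$ is an open convex cone, $S$ is Borel and $S+C\subset S$.

Suppose that $(a,c)\in S_0$ and $(a+tw,c+t\zeta)\in W$, where $t>0$ and $(w,\zeta)\in B(\bar v,\theta)$. Then $w\in B(v,\theta)$, $\zeta>-1$ and $|c-\phi(0)|<4$. After rescaling, (1) gives $\phi(a+tw)\le c-t\le c+t\zeta$. Hence $S\cap W=S_0$. $\blacksquare$

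### 4.1 Linear models

In this subsection $\epsilon_F=0$. Define the *ideal run* of Algorithm 2 as follows. It uses the same random draws, accepts $a$ exactly when $\phi(a)\le-3/8$, and sets $b_i=\mathbf 1_S(y(t)+sz_i)$. The actual and ideal runs agree unless a test is unsound or one of the underlying standard Gaussian vectors has norm above $\sqrt n\ell$. They therefore agree except with negligible probability.

Call a pass *regular* if its trial step $a$ is rejected, $\|a-d\|\le\theta/1000$, and $\phi>-1/2$ on $B(a,r)$. The next lemma shows that a regular pass produces a model gradient pointing toward $v$ on average, however rough the boundary of $S$ may be.

**Lemma 4.4.** *In a regular pass of the ideal run, conditionally on the past at the end of Step 1,*
$$\mathbb E\,g^\top(v-d)\ge\theta/25,\qquad\mathbb E\|g\|^2\le2.$$

*Proof.* Let $p(y)=\mathbb P(y+sz\in S)$, where $z\sim N(0,I_{n+1})$. This function is smooth, and

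$$s\nabla p(y)=\mathbb E[\mathbf 1_S(y+sz)z],\qquad\|s\nabla p(y)\|\le1.$$

Thus $\mathbb E\|g_j\|^2\le1+n/N\le2$, and convexity gives the second claim.

For $t>0$, Lemma 4.3 gives $S+B(0,st\theta)\subset S-st\bar v$. By Theorem 4.1,
$$p(y+st\bar v)\ge\Phi\big(\Phi^{-1}(p(y))+t\theta\big).$$
Differentiate at $t=0$ and use $\Phi'(\Phi^{-1}(0.8))>1/4$. We obtain

$$s\nabla p(y)^\top\bar v\ge\frac\theta4\,\mathbf 1\{0.2\le p(y)\le0.8\}. \tag{6}$$

Put $\bar p(t)=p(y(t))$. By (H), $B(y(0),r)\subset S$. By regularity, $B(y(1),r)$ is disjoint from $S$. Since $s=r^2$, (5) gives $\bar p(0)\ge0.6$ and $\bar p(1)\le0.4$.

Call a round *accurate* if $|\hat p-\bar p(t)|\le0.1$, and *valid* if all earlier rounds of the pass were accurate. By Hoeffding's inequality, a round is inaccurate with negligible conditional probability. After any initial sequence of accurate rounds,

$$\bar p(t_1)\ge0.6,\qquad\bar p(t_2)\le0.4,\qquad t_2-t_1\ge s/15. \tag{7}$$

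The last inequality follows from the first two and $|\bar p'|\le3/s$.

Call a round *informative* if $\bar p\in[0.2,0.8]$ on at least a quarter of its interval $[t_1,t_2]$. Consider a valid round that is not informative. With probability at least $1/4$, its point $t$ lies in the middle half of the interval and has $\bar p(t)\notin[0.2,0.8]$. So with probability at least $1/5$, the round is accurate and shortens the interval to at most $3/4$ of its length. By (7), this can happen only $O(\log(1/s))=O(\ell^2)$ times.

The expected number of valid rounds that are not informative is therefore $O(\ell^2)$. The expected number of invalid rounds is negligible. Since $J=\ell^3$, the expected number of valid informative rounds is at least $3J/4$.

Now $\bar v-y'(t)=(v-a,0)$. Hence the mean of $g_j^\top(v-a)$, conditionally on the past at the start of round $j$, is

$$\frac1{t_2-t_1}\int_{t_1}^{t_2}s\nabla p(y(t))^\top\bar v\,dt+\frac{s\,(\bar p(t_1)-\bar p(t_2))}{t_2-t_1}.$$

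By (6) and (7), this is nonnegative in a valid round and at least $\theta/16$ in a valid informative round. It is always at least $-\|v-a\|\ge-3$. Thus $\mathbb E\,g^\top(v-a)$ is at least $3\theta/64$ minus a negligible quantity. Replacing $a$ by $d$ changes it by at most $\theta/1000$, which proves the first claim. $\blacksquare$

This drift toward $v$ cannot continue for long.

**Lemma 4.5.** *If (H) holds and $\epsilon_F=0$, then Algorithm 2 returns a step except with negligible probability.*

*Proof.* Consider the ideal run. We first show that a pass is rejected but not regular only with negligible probability. By (5), we may assume $\|a-d\|\le\theta/1000$, so that $\|a\|<2$. By (H), the set $\{f\le c_k-\epsilon\rho/2\}$ is monotone at $x_k+\rho a$. If $a$ is rejected, this point lies outside the set. If the pass is also not regular, the point is fragile for the set, and Lemma 4.2 applies.

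In a regular pass, Lemma 4.4 and nonexpansiveness of the projection show that the new direction $d^+$ satisfies

$$\mathbb E\|d^+-v\|^2\le\|d-v\|^2-\frac{2\theta^2}{1250}+\frac{2\theta^2}{2500}=\|d-v\|^2-\frac{\theta^2}{1250}.$$

Since $\|d-v\|^2\le4$, the expected number of consecutive regular passes from any state is at most $5000/\theta^2$. By Markov's inequality, a block of $\lceil10^4/\theta^2\rceil$ passes is entirely regular with conditional probability at most $1/2$. There are $\Omega(\ell^2)$ disjoint blocks, so the probability that all passes are regular is negligible. $\blacksquare$

### 4.2 Quadratic models

In this subsection $\nu\le1/(n\ell^6)$. We show that the density $\mu$ grows geometrically near $v$ until a step is accepted. The first lemma reduces this growth to the value of the model.

**Lemma 4.6.** *The density $\mu^+$ is a nondegenerate Gaussian. For $\|w\|^2\le2$,*

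$$\frac{\mu(w)}{\mu^+(w)}\le\exp\big(-\alpha m(w)+12\alpha\ell^{-3}\big). \tag{8}$$

*If $\|u(w)\|\le3\sqrt n\ell$, then*

$$\alpha|m(w)|\le25\ell^{-5},\qquad\mathbb E\,q(z,u(w))^2=O(n^2\ell^6). \tag{9}$$

*Proof.* By (4), $m=g^\top u+u^\top Hu-\operatorname{tr}H$, where
$$g=b\big[\lambda^{-1}-\lambda(\|z\|^2-n-1)\big]z,\qquad H=b(zz^\top-I).$$
Since $b=0$ unless $\|z\|\le\sqrt n\ell$, we have $\|g\|\le2n\ell^3$, $\|H\|_F\le2n\ell^2$ and $|\operatorname{tr}H|\le n\ell^2$. This gives the first bound in (9). The second follows from (4) and Gaussian moments, since

$$\|q(\cdot,u)\|_{L^2}=O\big(\|u\|/\lambda+\lambda\sqrt n\|u\|+\|u\|^2+\sqrt n\big).$$

As $2\alpha\|H\|_F\le1/2$, the density $\tilde\mu=\mu e^{\alpha m}/Z$ is a nondegenerate Gaussian. Its normalizing constant satisfies

$$\begin{aligned}\log Z&=\tfrac{\alpha^2}2g^\top(I-2\alpha H)^{-1}g-\tfrac12\log\det(I-2\alpha H)-\alpha\operatorname{tr}H\\&\le\alpha^2\|g\|^2+2\alpha^2\|H\|_F^2\le12\alpha\ell^{-3}.\end{aligned}$$

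Here we used $-\log(1-t)\le t+t^2$ for $|t|\le1/2$.

Let $Z_t=\int e^{-t\|w\|^2}\tilde\mu(w)\,dw$. The second moment of $e^{-t\|w\|^2}\tilde\mu/Z_t$ equals $-\frac d{dt}\log Z_t$. It decreases continuously to zero, so $\kappa$ exists, and it exceeds $2$ for $t<\kappa$. Therefore $Z_\kappa\le e^{-2\kappa}$, and $\mu^+(w)\ge\tilde\mu(w)$ whenever $\|w\|^2\le2$. This proves (8). $\blacksquare$

The next lemma says that if a trial step is unlikely to succeed, then the model has positive mean on the descent cone.

**Lemma 4.7.** *Let $w\in B(v,\theta)$ and $\|u(w)\|\le3\sqrt n\ell$. Suppose that*
$$\pi:=\mathbb P_{z\sim N(0,I)}\big(\phi(a(z))\le-\tfrac12\big)\le\tfrac1{100}.$$
*Then, conditionally on the past at the start of Step 2, $\mathbb E\,m(w)\ge1/(7\ell^2)$.*

*Proof.* Write $u=u(w)$ and $z^*=u/\lambda$, so that $a(z^*)=w$ and $\lambda\|u\|\le3/\ell$. Since $\|d\|^2+\operatorname{tr}\Sigma\le2$, we have $\|a(z)\|<2$ whenever $\|z\|\le\sqrt n\ell$. Define

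$$\Gamma_\tau(z)=\mathbb P_\eta\big((e^\tau a(z),\,\eta-\tfrac34e^\tau)\in S\big),\qquad\Gamma(z)=\frac1\Lambda\int_{-\Lambda}^0\Gamma_\tau(z)\,d\tau.$$

For $t>0$, the vector $(e^{\tau+t}-e^\tau)(w,-\frac34)$ lies in $C$. Adding it preserves membership in $S$, so

$$\Gamma_{\tau+t}\big(z^*+e^{-t}(z-z^*)\big)\ge\Gamma_\tau(z). \tag{10}$$

Let $\gamma$ be the standard Gaussian density, and set

$$\omega(z)=\max\{1+\lambda u^\top z,\tfrac12\},\qquad Q(\tau)=\int\Gamma_\tau\,\omega\gamma\,dz.$$

The function $Q$ is continuous. Indeed, it is the integral of $\mathbf 1_S$ against a dilated and translated copy of a fixed integrable function, and these operations are continuous in $L^1$.

Multiply (10) by $\omega\gamma$, and integrate over $z$ and over $\tau\in[-\Lambda-t,-t]$. A change of variables gives

$$\Lambda\int\Gamma(z)\,e^{nt}\,(\omega\gamma)\big(z^*+e^t(z-z^*)\big)\,dz\ \ge\ \int_{-\Lambda-t}^{-t}Q(\tau)\,d\tau.$$

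The two sides agree at $t=0$, so we may compare their right derivatives there. Dominated convergence applies because $\omega\gamma$ is Lipschitz and decays at a Gaussian rate together with its gradient. We obtain

$$\Lambda\,\mathbb E[\Gamma\tilde q]\ge Q(-\Lambda)-Q(0),\qquad\tilde q(z)=\nabla\omega(z)^\top(z-z^*)+\omega(z)\big(n-z^\top(z-z^*)\big). \tag{11}$$

Where $\lambda u^\top z>-1/2$, expansion shows that $\tilde q(z)=q(z,u)$. The remaining event has probability at most $e^{-\ell^2/72}$, and on it $\tilde q=\frac12(n-\|z\|^2+u^\top z/\lambda)$ almost everywhere. Both $q$ and $\tilde q$ have $L^2$ norm $O(n\ell^3)$. By the Cauchy–Schwarz inequality, $\mathbb E|q-\tilde q|$ is negligible.

We next bound the right side of (11). Suppose $\|a(z)\|<2$. Since $e^{-\Lambda}=r^2$, (H) and Lemma 4.3 give

$$\Gamma_{-\Lambda}(z)\ge1-3r^2,\qquad\Gamma_0(z)\le\mathbf 1\{\phi(a(z))\le-\tfrac12\}.$$

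By (5), $Q(-\Lambda)$ is at least $1/2$ minus a negligible quantity. Also $\mathbb E\omega^2\le\frac54+9\ell^{-2}$ and $\pi\le1/100$, so the Cauchy–Schwarz inequality gives $Q(0)\le1/8$. Since $\Lambda=2\ell^2$, it follows that $\mathbb E[\Gamma q]\ge1/(6\ell^2)$.

Finally, $\eta$ has density $4$. Given $z$ and $\tau$, the tested threshold is therefore within $\nu$ of the true value with probability at most $8\nu$. For $\|z\|\le\sqrt n\ell$ the tested point lies in $W$, so

$$|\mathbb E[b\mid z]-\Gamma(z)|\le8\nu+e^{-\ell^2/2}.$$

Together with (5), (9) and $\nu\le1/(n\ell^6)$, this gives $|\mathbb E\,m(w)-\mathbb E[\Gamma q]|=O(\ell^{-3})$. $\blacksquare$

A Gaussian density cannot become very large simultaneously at $2n$ points surrounding $v$. This forces a step to be accepted.

**Lemma 4.8.** *If (H) holds and $\nu\le1/(n\ell^6)$, then Algorithm 3 returns a step except with negligible probability.*

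*Proof.* Let $\mathcal V=\{v\pm\frac\theta2e_i:1\le i\le n\}$ and $\chi=\alpha/(8\ell^2)$. Let $\mu_j=N(d_j,\Sigma_j)$ be the distribution after $j$ completed passes, and put

$$U_j=\max_{w\in\mathcal V}\|\Sigma_j^{-1/2}(w-d_j)\|^2.$$

Let $A_j$ be the event that $j$ passes are completed without returning and $U_i\le9n\ell^2$ for all $i<j$. For $w\in\mathcal V$, define $X_j(w)=e^{j\chi}\mu_0(w)/\mu_j(w)$ on $A_j$, and $X_j(w)=0$ otherwise.

We claim that $X_j(w)$ is a supermartingale. It suffices to consider a pass with $U_j\le9n\ell^2$ that passes the covariance check. There are two cases.

*Case 1: $\pi>1/100$.* By (3), the trial step is accepted with probability at least $1/200$. Otherwise (8) and (9) give $e^\chi\mu_j(w)/\mu_{j+1}(w)\le e^{O(\ell^{-5})}$. The claim follows from $\frac{199}{200}e^{O(\ell^{-5})}\le1$.

*Case 2: $\pi\le1/100$.* Use $e^{-t}\le1-t+t^2$ for $|t|\le1$, Lemmas 4.6 and 4.7, and $\alpha n^2\ell^6=\ell^{-3}$. Conditionally on reaching Step 2,

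$$\mathbb E\frac{\mu_j(w)}{\mu_{j+1}(w)}\le e^{12\alpha\ell^{-3}}\Big(1-\frac\alpha{7\ell^2}+O(\alpha\ell^{-3})\Big)\le e^{-\chi}.$$

This proves the claim.

By Ville's inequality, outside an event of probability $2ne^{-\ell^2}$ we have $X_j(w)\le e^{\ell^2}$ for all $j$ and all $w\in\mathcal V$. Assume this, and suppose that $A_j$ holds. Taking logarithms of the Gaussian densities and using $\|w\|^2\le2$ gives

$$U_j+2j\chi\le\log\det\Sigma_j^{-1}+2n+2\ell^2.$$

Averaging over $\mathcal V$ shows that $U_j\ge\frac{\theta^2}{4n}\operatorname{tr}\Sigma_j^{-1}$. Apply $\log t\le ct+\log(1/c)$, with $c=\theta^2/(8n)$, to the eigenvalues of $\Sigma_j^{-1}$. This gives $\log\det\Sigma_j^{-1}\le U_j/2+3n\ell$, and hence

$$U_j/2+2j\chi\le3n\ell^2.$$

Consequently,

$$U_j\le6n\ell^2,\qquad\lambda^2\Sigma_j\succeq\frac{\theta^2}{24n^3\ell^6}I\succeq\sigma^2I,\qquad j\le12n^3\ell^{13}<n^3\ell^{14}.$$

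So pass $j+1$ is started and passes the covariance check. Either it returns a step, or $A_{j+1}$ holds. Since $A_0$ holds and $A_j$ is impossible for $j>12n^3\ell^{13}$, a step is returned. $\blacksquare$

### 4.3 The complexity bound

We can now prove the main result.

**Theorem 4.9.** *Let Assumption 2.2 hold, and let the estimates be $\beta$-probabilistically $\epsilon_F$-accurate with $\beta>1/2$. In each of the following cases, with probability at least $1-\xi$, Algorithm 1 outputs a $(\delta,\epsilon,\theta)$-stationary point $x$ with $f(x)\le c_0$.*

*(i) If $\epsilon_F=0$ and Algorithm 2 is used, the number of evaluations is always*
$$O\left(\frac{n\,\ell^9}{\theta^2(2\beta-1)^2}\Big(1+\frac\Delta{\delta\epsilon}\Big)\right).$$

*(ii) If $\epsilon_F\le\epsilon\delta/(4n\ell^6)$ and Algorithm 3 is used, the number of evaluations is always*
$$O\left(\frac{n^3\ell^{16}}{(2\beta-1)^2}\Big(1+\frac\Delta{\delta\epsilon}\Big)\right).$$

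*Proof.* There are at most $M$ iterations. Each uses $O(n\ell^7/\theta^2)$ tests in case (i) and $O(n^3\ell^{14})$ tests in case (ii). This gives the evaluation counts.

By union bounds, each of the following events has negligible probability.

- The point $x_0$ lies outside $B(\bar x,r_0)$. This follows from (2) and (5).
- Some test is unsound.
- The point $x_0$, or some trial point $x_k+\rho a$ proposed by Algorithm 2 or 3, is fragile for a set $\{f\le c_j\}$ with $0\le j<M$. Each such point is conditionally Gaussian with covariance at least $\rho^2\sigma^2I$, so Lemma 4.2 applies.
- Some step calculation satisfying (H) returns no step. This is Lemma 4.5 or 4.8.

With probability at least $1-\xi$ none of them occurs, which we now assume. By (3) and induction, $f(x_k)\le c_k$ for every iterate. Since $c_M<\inf f$, the algorithm stops in Step 3 at some $k<M$. The zero step was rejected in that iteration, so $-1/2<\phi_k(0)\le0$.

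Suppose that $x_k$ has a descent direction. By (1), the set $\{f\le c_k\}$ is monotone at $x_k$, and it contains $x_k$. The point $x_k$ is either $x_0$ or an earlier trial point, so it is not fragile. Therefore $\phi_k\le0$ on $B(0,r)$, and (H) holds. The step calculation must then have returned a step, a contradiction. $\blacksquare$

### 4.4 Almost sure convergence

For $f(x)<\infty$, consider Rockafellar's derivative [25; 8, Section 2.9]

$$f^+(x;v)=\limsup_{\substack{y\to x,\ c\to f(x),\ c\ge f(y)\\ w\to v,\ t\downarrow0}}\frac{f(y+tw)-c}t.$$

**Corollary 4.10.** *Let $f$ be Borel and bounded from below, with $f\le c_0$ near $\bar x$. Suppose that estimates of every accuracy $\epsilon_F>0$ are available with a fixed $\beta>1/2$. For $j\ge2$, let $y_j$ be the output in Theorem 4.9(ii) with $\delta=\epsilon=\theta=\xi=r_0=2^{-j}$ and $\Delta=2^j$. Almost surely, whenever a subsequence of $(y_j,f(y_j))$ converges to a point $(x,f(x))$, we have $f^+(x;v)\ge0$ for every unit vector $v$.*

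*Proof.* Assumption 2.2 holds for large $j$. By the Borel–Cantelli lemma, almost surely $y_j$ is $(2^{-j},2^{-j},2^{-j})$-stationary with $f(y_j)\le c_0$ for all large $j$. If $f^+(x;v)<0$, then (1) holds at $x$ for some positive $\delta,\epsilon,\theta$. It then holds at $y_j$ with tolerances $2^{-j}$ for all large $j$ in the subsequence, a contradiction. $\blacksquare$

Suppose that $f$ equals a locally Lipschitz function $f_0$ on a closed feasible set and is $+\infty$ elsewhere. Then the corollary applies to every accumulation point. It shows that the Clarke derivative of $f_0$ is nonnegative in all hypertangent directions, which is the kind of guarantee proved for direct search in [1].

## 5 Optimality conditions and complexity in different settings

**Hidden constraints and jumps.** Suppose that

$$f=f_0+\sum_{i=1}^m\psi_i\circ h_i,$$

where $f_0,h_1,\dots,h_m$ are $G$-Lipschitz and each $\psi_i:\mathbb R\to\mathbb R\cup\{+\infty\}$ is nondecreasing. A step function $\psi_i$ produces a jump. Taking $\psi_i=0$ on $(-\infty,0]$ and $+\infty$ elsewhere produces the constraint $h_i\le0$. The algorithm does not know this decomposition. Call $h_i$ *active* at $x$ if $\psi_i\circ h_i$ is not constant on $B(x,\delta)$.

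**Proposition 5.1.** *Let $\epsilon\le G/4$ and let $x$ be $(\delta,\epsilon,\epsilon/G)$-stationary. Then some convex combination of Clarke subgradients of $f_0$ and of the active $h_i$, taken at points of $B(x,\delta)$, has norm less than $2\epsilon$.*

*Proof.* Otherwise, separation gives a unit vector $v$ with $g^\top v\le-2\epsilon$ for all these subgradients $g$. Since $\|g\|\le G$, we have $g^\top w\le-\epsilon$ for $w\in B(v,\epsilon/G)$. By Lebourg's mean value theorem [8, Theorem 2.3.7], $f_0$ and the active $h_i$ decrease by at least $\epsilon t$ along any segment $[y,y+tw]\subset B(x,\delta)$. No term $\psi_i\circ h_i$ increases along it. Thus $v$ satisfies (1), a contradiction. $\blacksquare$

**Corollary 5.2.** *Consider minimizing $f_0$ subject to hidden constraints $h_i\le0$, where all these functions are $G$-Lipschitz with $L$-Lipschitz gradients. Let Assumption 2.2 hold, let $\epsilon\le\min\{G/4,\sqrt{L\Delta}\}$, and let evaluations be exact with a fixed probability $\beta>1/2$. Then*

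$$\tilde O\left(\min\Big\{\frac{nG^2}{\epsilon^2},\,n^3\Big\}\frac{L\Delta}{\epsilon^2}\right)$$

*evaluations suffice to find, with probability at least $1-\xi$, a feasible point $x$ with the following property. There are multipliers $\lambda_0,\dots,\lambda_m\ge0$ summing to one such that*

$$\Big\|\lambda_0\nabla f_0(x)+\sum_{i=1}^m\lambda_i\nabla h_i(x)\Big\|\le3\epsilon,\qquad\lambda_i=0\ \text{ if }\ h_i(x)\le-G\epsilon/L.$$

*Proof.* Apply Theorem 4.9 and Proposition 5.1 with $\delta=\epsilon/L$ and $\theta=\epsilon/G$. Moving each gradient to $x$ changes it by at most $\epsilon$. An active constraint is violated somewhere in $B(x,\delta)$, so it satisfies $h_i(x)>-G\delta$. $\blacksquare$

The bound does not depend on $m$. Suppose also that every convex combination of the gradients $\nabla h_i(x)$ with $h_i(x)>-G\epsilon/L$ has norm at least $\varsigma\ge6\epsilon$. This is a quantitative Mangasarian–Fromovitz condition. The triangle inequality then gives $\lambda_0\ge\varsigma/(2\varsigma+2G)$, and division by $\lambda_0$ yields an approximate KKT point.

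**Function computation failures.** Suppose that an evaluation returns an arbitrary value with conditional probability at most $p_f<1/2$, and is exact otherwise. This extends the failure model of [7] to errors about feasibility. Both parts of Theorem 4.9 apply with $\epsilon_F=0$ and $\beta=1-p_f$.

**Unbiased noise.** Suppose that samples at feasible points are independent and unbiased with variance at most $V$, and that samples at infeasible points equal $+\infty$. By Chebyshev's inequality, an average of $1+\lfloor4V/\epsilon_F^2\rfloor$ samples satisfies Definition 3.1 with $\beta=3/4$. Theorem 4.9(ii) then uses

$$\tilde O\left(\Big(n^3+\frac{n^5V}{\delta^2\epsilon^2}\Big)\Big(1+\frac\Delta{\delta\epsilon}\Big)\right)$$

samples. In the setting of Corollary 5.2, the noise term is $\tilde O(n^5VL^3\Delta\epsilon^{-6})$. The power of $\epsilon$ is the one known for stochastic trust-region methods without constraints or common random numbers [16, 17].

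**Lower bounds.** For an unconstrained function with $L$-Lipschitz gradient, an $(\epsilon/L,\epsilon,1/4)$-stationary point has $\|\nabla f(x)\|<3\epsilon$. Otherwise $v=-\nabla f(x)/\|\nabla f(x)\|$ would be a descent direction, because

$$\nabla f(y)^\top w\le-\tfrac34\|\nabla f(x)\|+\tfrac54\epsilon\le-\epsilon$$

for $y\in B(x,\epsilon/L)$ and $w\in B(v,1/4)$. Theorem 4.9(i) thus finds such a point with $\tilde O(nL\Delta/\epsilon^2)$ evaluations.

Put $K=L\Delta/\epsilon^2$. Xia and Yuan [27] prove that every randomized algorithm needs $\Omega(nK)$ exact evaluations for this task, provided $K$ and $n/(K\log(2+K))$ exceed absolute constants. This holds even for $\sqrt{L\Delta}$-Lipschitz functions. Hence the factor $n\Delta/(\delta\epsilon)$ in Theorem 4.9(i) is optimal up to logarithms in that regime.

Randomness is also necessary. Kornowski [19] proves that deterministic algorithms need more than $(G/(32\epsilon))^{n/2}$ queries to find a $(\delta,\epsilon)$-Goldstein stationary point of a $G$-Lipschitz function, when $\delta<\Delta/G$, $\epsilon<G/32$ and $n\ge\lceil2\log_2(G/(8\epsilon))\rceil$. By Proposition 5.1 with $m=0$, that task is a special case of ours.

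Finally, the initial ball cannot be replaced by a feasible point.

**Proposition 5.3.** *For a unit vector $v$, let $f_v(y)=-\min\{v^\top y,1\}$ on the cone $\{y:v^\top y\ge\|y\|/2\}$, and let $f_v=+\infty$ elsewhere. For every randomized algorithm making at most $N$ exact evaluations, there is a $v$ for which it outputs a $(1,\frac12,\frac14)$-stationary point of $f_v$ with probability at most $(N+1)e^{-n/8}$.*

*Proof.* The origin is feasible. It is not stationary, since every $w\in B(v,1/4)$ lies in the convex cone and satisfies $v^\top w>3/4$. So the algorithm must output a nonzero feasible point.

Draw $v$ uniformly from the sphere. Run the algorithm with the answer $0$ at the origin and $+\infty$ elsewhere. Its queries and output in this run are independent of $v$. A fixed nonzero point is feasible with probability at most $e^{-n/8}$, by the spherical cap bound [2, Lemma 2.2]. Outside an event of probability $(N+1)e^{-n/8}$, this run therefore coincides with the run on $f_v$ and outputs no nonzero feasible point. Averaging over $v$ proves the claim. $\blacksquare$

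Some information about the hidden feasible set is therefore needed for an efficient method, in line with the doubt expressed in [7]. By Theorem 4.9, one ball on which $f$ is bounded is enough, even if its radius is exponentially small in $n$.
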